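# A short proof of the $n^{-3/4}$ lower bound for SDEs with discontinuous drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller-Gronbach and Yaroslavtseva proved that a scalar SDE with additive noise and a bounded, increasing, piecewise smooth drift with a jump cannot be approximated from $n$ fixed evaluations of the noise with $L^1$-error of smaller order than $n^{-3/4}$. We give a short proof. We add small adapted bumps to the noise between the evaluation points and apply Girsanov's theorem. The proof needs no smoothness of the drift and no upper error bound. A separate section removes monotonicity and boundedness.

## 1. Introduction

Let $W$ be a standard Brownian motion, let $x_0\in\mathbb R$, and let $X$ solve
$$X_t=x_0+\int_0^t\mu(X_s)\,ds+W_t,\qquad t\in[0,1].\tag{1}$$
Throughout, "increasing" means nondecreasing. The main result of [1] is the following.

**Theorem A** (Müller-Gronbach and Yaroslavtseva). *Let $\mu$ be bounded and increasing, with at least one jump. Suppose that $\mu$ and $\mu'$ are Lipschitz on each component of the complement of a finite set. Then there is $c>0$ such that, for all $n\in\mathbb N$, all $t_1,\dots,t_n\in[0,1]$ and all measurable $g\colon\mathbb R^n\to\mathbb R$,*
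$$\mathbb E\,|X_1-g(W_{t_1},\dots,W_{t_n})|\ge c\,n^{-3/4}.$$

This rate is attained by a transformed Milstein scheme [2].

### Previous proofs

The proofs known to me all use *coupling of noise*. They resample the Brownian bridges between the nodes $t_j$ and estimate the $L^2$-distance between the two resulting solutions, interval by interval.

- The original proof [1] needs a quantitative covariance inequality for Gaussian pairs, two-sided bounds on the density of $X_t$, and local time estimates. It also uses the upper bound of [2], both to control remainders and to pass from $L^2$ to $L^1$.
- Ellinger [3] removed boundedness and monotonicity by combining this scheme with a transformation of the equation. His proof also uses [2].
- Ellinger's *local* coupling [4] avoids the upper bound, drops the assumption on $\mu'$, and allows multiplicative noise. It uses a transformation, a recursion comparing global and local couplings, and regularity of local densities. Its conclusion is an $L^2$ bound, which does not by itself imply Theorem A.

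### What is new

The main contribution is the proof of the following theorem in Section 2.

**Theorem 1.** *Let $\mu$ be bounded and increasing, with $J:=\mu(\xi+)-\mu(\xi-)>0$ for some $\xi\in\mathbb R$. Then there are $c,q>0$ such that, for all $n\in\mathbb N$, all $t_1,\dots,t_n\in[0,1]$ and all measurable $g\colon\mathbb R^n\to\mathbb R$,*
$$\mathbb P\big(|X_1-g(W_{t_1},\dots,W_{t_n})|\ge c\,n^{-3/4}\big)\ge q.\tag{2}$$

Theorem A follows by Markov's inequality, with constant $cq$. Its piecewise regularity assumptions are not needed.

The proof uses none of the auxiliary results listed above. It has no recursion and no remainder terms, and its estimates concern Brownian motion only. Because it bounds the error in probability, no passage from $L^2$ to $L^1$ is required.

Section 3, which is not needed for Theorem A, extends the argument.

**Theorem 2.** *Let $\mu$ be Borel and locally bounded, and let $X$ solve (1) on $[0,1]$. Suppose that, for some $\xi\in\mathbb R$ and $r>0$, $\mu$ is Lipschitz on $(\xi-r,\xi)$ and on $(\xi,\xi+r)$, and that $J:=\mu(\xi+)-\mu(\xi-)\ne0$. Then the conclusion of Theorem 1 holds.*

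This contains the main theorem of [3]. For additive noise, it strengthens the $L^2$ bound of [4, Theorem 1] to a bound in probability, and hence in $L^1$. Multiplicative noise is not treated here.

### The idea and its sources

Among $n$ node-free time intervals of length about $1/n$, about $\sqrt n$ begin with the solution within $n^{-1/2}$ of the jump. On these intervals only, we raise the noise by a bump of height $\delta$. The observations do not change, but the solution at time $1$ moves by order $\delta$. The Cameron–Martin energy of the bumps is of order $\sqrt n\cdot n\delta^2$, which stays bounded for $\delta=n^{-3/4}$.

This is a version of Le Cam's two-point method (see [7, Chapter 2]). Bumps that vanish at the nodes are a classical device in lower bounds for quadrature, going back to Bakhvalov. Comparing two drivers that agree at the nodes, exploiting monotonicity, and the role of the $n^{-1/2}$-neighbourhood of the jump all appear in [1]. The new step is to replace resampling by a *nonnegative adapted shift*, whose effects on different intervals cannot cancel.

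### Standard tools

Filtrations satisfy the usual conditions. We use two classical theorems.

**Girsanov's theorem** [5, Section 3.5]. Let $B$ be a Brownian motion, and let $u$ be bounded and progressively measurable. Then
$$\rho^{\pm}=\exp\Big(\pm\int_0^1u_t\,dB_t-\frac12\int_0^1u_t^2\,dt\Big)$$
both have mean $1$, and $B+\int_0^\cdot u_s\,ds$ is a Brownian motion under the equivalent measure $\rho^-\,d\mathbb P$.

**Zvonkin's theorem** [8]. For bounded Borel $\mu$, equation (1) has a strong solution. Any two adapted solutions driven by the same Brownian motion agree almost surely.

We also use the Paley–Zygmund inequality: if $A\ge0$ and $0<\mathbb EA^2<\infty$, then
$$\mathbb P\big(A\ge\tfrac12\mathbb EA\big)\ge\frac{(\mathbb EA)^2}{4\,\mathbb EA^2}.$$

## 2. Proof of Theorem 1

Fix $n$, the nodes $t_1,\dots,t_n$, and $g$. Put
$$\tau=\frac1{12n},\qquad \delta=\tau^{3/4},\qquad M=\sup|\mu|.$$
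Let $B$ be a Brownian motion started at $x_0$. It will play the role of the *solution*, and we will recover its driver from (1).

### Step 1. The bumps

Cut $[\frac12,1]$ into $2n$ cells of length $3\tau$. Choose $n$ cells $[s_i,s_i+3\tau]$ that have no node in their interior. Call a chosen cell *active* if $|B_{s_i}-\xi|\le\sqrt\tau$.

On each active cell, let $h$ rise linearly from $0$ to $\delta$ on the first third, equal $\delta$ on the middle third, and fall linearly to $0$ on the last third. Put $h=0$ elsewhere. Then $0\le h\le\delta$, and $h$ vanishes at every node and at times $0$ and $1$. Its derivative $\dot h$ is bounded and progressively measurable. Define
$$H=\int_0^1\dot h_t^2\,dt,\qquad A=\int_0^1\mathbf 1\{B_t<\xi<B_t+h_t\}\,dt.$$

**Lemma 1.** *We have $\mathbb EH\le1$. Moreover, there are $a,p>0$, depending only on $|\xi-x_0|$, such that the event*
$$\Omega_0=\{A\ge a\delta/2,\ H\le1/p\}$$
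*has probability at least $p$.*

*Proof.* For $s\in[\frac12,1]$, the density of $B_s$ is at most $1$. On $[\xi-1,\xi+1]$ it is at least $\gamma=(2\pi)^{-1/2}e^{-(|\xi-x_0|+1)^2}$.

Each chosen cell is therefore active with probability at most $2\sqrt\tau$. An active cell contributes $2\delta^2/\tau=2\sqrt\tau$ to $H$. Hence $\mathbb EH\le4n\tau\le1$.

Let $t$ lie in the middle third of the $i$th chosen cell, so that $\tau\le t-s_i\le2\tau$. If $|x-\xi|\le\sqrt\tau$ and $\xi-\delta<y<\xi$, then $|y-x|\le2\sqrt\tau$. The Brownian transition density from $x$ to $y$ in time $t-s_i$ is then at least $e^{-2}/\sqrt{4\pi\tau}$. Thus
$$\begin{aligned}\mathbb P(B_t<\xi<B_t+h_t)&=\mathbb P\big(|B_{s_i}-\xi|\le\sqrt\tau,\ \xi-\delta<B_t<\xi\big)\\&\ge2\gamma\sqrt\tau\cdot\frac{e^{-2}\delta}{\sqrt{4\pi\tau}}=\frac{\gamma\delta}{e^2\sqrt\pi}.\end{aligned}$$
These middle thirds have total length $n\tau=\frac1{12}$. So $\mathbb EA\ge a\delta$, where $a=\gamma/(12e^2\sqrt\pi)$.

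On the other hand, $A\le\int_0^1\mathbf 1\{\xi-\delta<B_t<\xi\}\,dt$. For $0<s<t$, the density of $(B_s,B_t)$ is at most $1/(2\pi\sqrt{s(t-s)})$. Hence
$$\mathbb EA^2\le2\int_0^1\!\!\int_0^t\frac{\delta^2}{2\pi\sqrt{s(t-s)}}\,ds\,dt=\delta^2.$$

Put $p=a^2/8$. The Paley–Zygmund inequality gives $\mathbb P(A\ge a\delta/2)\ge2p$, and Markov's inequality gives $\mathbb P(H>1/p)\le p$. ∎

### Step 2. Two drivers, both comparable to Brownian motion

Define
$$V_t=B_t-x_0-\int_0^t\mu(B_s)\,ds,$$
so that $B$ solves (1) with $V$ in place of $W$. Our two drivers are $V$ and $V+h$. Put $K=2M^2+2/p$.

**Lemma 2.** *For every Borel set $\Gamma\subset C[0,1]$,*
$$\mathbb P\big(\Omega_0\cap\{V\in\Gamma\text{ or }V+h\in\Gamma\}\big)\le2e^{K/2}\,\mathbb P(W\in\Gamma)^{1/2}.$$

*Proof.* Let $Y$ be $V$ or $V+h$. Then $Y=B-x_0+\int_0^\cdot u_s\,ds$, where $u=-\mu(B)$ or $u=\dot h-\mu(B)$. On $\Omega_0$ we have $\int_0^1u_t^2\,dt\le K$, that is, $\rho^+\rho^-\ge e^{-K}$. By the Cauchy–Schwarz inequality and Girsanov's theorem,
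$$\begin{aligned}\mathbb P(\Omega_0\cap\{Y\in\Gamma\})&\le e^{K/2}\,\mathbb E\big[\sqrt{\rho^+\rho^-}\;\mathbf 1\{Y\in\Gamma\}\big]\\&\le e^{K/2}\,(\mathbb E\rho^+)^{1/2}\,\big(\mathbb E[\rho^-\mathbf 1\{Y\in\Gamma\}]\big)^{1/2}\\&=e^{K/2}\,\mathbb P(W\in\Gamma)^{1/2}.\end{aligned}$$
Add the bounds for the two choices of $Y$. ∎

### Step 3. Raising the driver raises the solution

By Girsanov's theorem, $X_t$ has a density for every $t>0$. So $X$ almost surely spends zero time in the countable set of discontinuities of $\mu$. Replacing $\mu$ by its left-continuous version therefore changes neither $X$ nor $J$. We may thus assume from the outset that $\mu$ is left-continuous.

**Lemma 3.** *There is a map $\Phi\colon C[0,1]\to C[0,1]$ such that $\Phi(w)$ solves (1) with $w$ in place of $W$, and $\Phi_t(w)$ is a Borel function of $w|_{[0,t]}$. For all $w,\eta\in C[0,1]$ with $\eta\ge0$ and $\eta_1=0$,*
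$$\Phi_1(w+\eta)-\Phi_1(w)\ge J\int_0^1\mathbf 1\{\Phi_t(w)<\xi<\Phi_t(w)+\eta_t\}\,dt.\tag{3}$$

*Proof.* We use the classical monotone iteration
$$y^0_t=x_0-Mt,\qquad y^{k+1}_t=x_0+\int_0^t\mu(y^k_s+w_s)\,ds.$$
Since $y^1\ge y^0$ and $\mu$ is increasing, the $y^k$ increase to a limit $y\le x_0+M$. Left-continuity and dominated convergence give $y_t=x_0+\int_0^t\mu(y_s+w_s)\,ds$. So $\Phi(w):=y+w$ solves (1).

By induction, $y^k_t$ is jointly Borel in $(t,w)$, depends only on $w|_{[0,t]}$, and is increasing in $w$. These properties pass to $y$. In particular, $\Phi(w+\eta)\ge\Phi(w)+\eta$. Since $\eta_1=0$,
$$\begin{aligned}\Phi_1(w+\eta)-\Phi_1(w)&=\int_0^1\big[\mu(\Phi_t(w+\eta))-\mu(\Phi_t(w))\big]\,dt\\&\ge\int_0^1\big[\mu(\Phi_t(w)+\eta_t)-\mu(\Phi_t(w))\big]\,dt.\end{aligned}$$
The last integrand is nonnegative, and it is at least $J$ when $\Phi_t(w)<\xi<\Phi_t(w)+\eta_t$. ∎

### Step 4. Conclusion

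Pathwise uniqueness gives $\Phi(W)=X$ almost surely. It also gives $\Phi(V)=B$ almost surely, because $V$ is a Brownian motion under an equivalent measure. By (3), almost surely on $\Omega_0$,
$$\Phi_1(V+h)-\Phi_1(V)\ge JA\ge Ja\delta/2.$$
But $V$ and $V+h$ agree at every node, so $g$ returns the same value for both. Hence, almost surely on $\Omega_0$, at least one of them lies in
$$\Gamma=\big\{w:\ |\Phi_1(w)-g(w_{t_1},\dots,w_{t_n})|\ge Ja\delta/4\big\}.$$
Lemmas 1 and 2 now give $p\le2e^{K/2}\,\mathbb P(W\in\Gamma)^{1/2}$. This is (2), with
$$c=\frac{Ja}{4\cdot12^{3/4}},\qquad q=\frac{p^2e^{-K}}4.$$
Theorem 1, and with it Theorem A, is proved. ∎

## 3. Removing monotonicity and boundedness

Lemmas 1 and 2 did not use monotonicity. To prove Theorem 2, we truncate the drift and replace Lemma 3 by a variation-of-constants formula. It uses the classical scale function to remove the drift, in the spirit of [8]. Transformations of this kind were introduced into the lower bound problem in [3].

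Write $\|\cdot\|$ for the supremum norm on $[0,1]$. For a Borel function $b$ with $|b|\le M$, put
$$G(x)=\int_0^x\exp\Big(-2\int_0^yb(z)\,dz\Big)dy.$$

**Lemma 4.** *Let $Y$ be a continuous semimartingale with $\langle Y\rangle_t=t$, and let $f$ be progressively measurable with bounded paths. Let $S$ and $U$ be continuous adapted processes with $S_0=U_0$ and*
$$dS=b(S)\,dt+dY,\qquad dU=(b(U)-f)\,dt+dY.$$
*Then there is a progressively measurable $\beta$ with $|\beta|\le2M$ such that*
$$G(S_t)-G(U_t)=\int_0^t\frac{Z_t}{Z_s}\,G'(U_s)f_s\,ds,\qquad Z_t=\exp\Big(\int_0^t\beta\,dY-\frac12\int_0^t\beta^2\,ds\Big).\tag{4}$$

*Proof.* The function $G'$ is positive and locally Lipschitz, and $G''=-2bG'$ almost everywhere. Hence $|G'(x)-G'(y)|\le2M|G(x)-G(y)|$.

Put $D=G(S)-G(U)$ and $\beta=(G'(S)-G'(U))/D$, with $\beta=0$ where $D=0$. Then $|\beta|\le2M$. Itô's formula holds for $C^1$ functions with locally Lipschitz derivative, by the Itô–Tanaka and occupation times formulas [6, Section VI.1]. It gives
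$$dD=\beta D\,dY+G'(U)f\,dt.$$
The product rule then gives $d(D/Z)=Z^{-1}G'(U)f\,dt$, which is (4). ∎

### Proof of Theorem 2

Keep $\tau,\delta,B,h,H,A,a,p,\Omega_0$ from Step 1. Below, all constants and all thresholds for "large $n$" are independent of $n$, the nodes and $g$. It suffices to treat large $n$, since we can add unused nodes and decrease $c$.

**Truncation.** Choose $R>|\xi|+r$ with $\mathbb P(\|B\|>R-2)\le p/4$. In particular, $R>|x_0|$. Put $b=\mu\mathbf 1_{[-R,R]}$ and $M=\sup|b|$. Define $V$ and $K$ as in Step 2 with $b$ in place of $\mu$, so that Lemma 2 applies.

Now let $\Phi$ be a Borel version of the strong solution with drift $b$ on Wiener space, which exists by Zvonkin's theorem. For any standard Brownian motion $Y$, the process $\Phi(Y)$ is the solution driven by $Y$. By Girsanov's theorem, this also holds for $Y=V$ and $Y=V+h$. In particular, $\Phi(V)=B$ almost surely.

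Apply Lemma 4 with $Y=W$, $S=\Phi(W)$, $U=X$ and $f=b(X)-\mu(X)$. It shows that $X=\Phi(W)$ up to the first time $|X|$ reaches $R$. Hence
$$X=\Phi(W)\quad\text{almost surely on }\{\|\Phi(W)\|<R\}.\tag{5}$$

**A good event.** Next, apply Lemma 4 with
$$Y=V+h,\qquad S=\Phi(V+h),\qquad U=B+h,\qquad f=b(B+h)-b(B).$$
Here $dY=dB+(\dot h-b(B))\,dt$. Doob's inequality and $\mathbb EH\le1$ give
$$\mathbb E\|\log Z\|\le4M+2M(1+M)+2M^2.$$
So there is a constant $C>0$ with $\mathbb P(\|\log Z\|>C)\le p/4$. Since $B$ has uniformly continuous paths, for large $n$ the event
$$\Omega_1=\Omega_0\cap\Big\{\|B\|\le R-2,\ \ \|\log Z\|\le C,\ \sup_{|t-s|\le3\tau}|B_t-B_s|\le r/2\Big\}$$
has probability at least $p/4$. We work on $\Omega_1$ and ignore null sets.

Put $\Lambda=e^{2C+2MR}$. We have $\|U\|\le R-1$. The weights $Z_tZ_s^{-1}G'(U_s)$ in (4) therefore lie in $[1/\Lambda,\Lambda]$, as do the values of $G'$ on $[-R,R]$.

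There are $H/(2\sqrt\tau)$ active cells, so their total length is at most
$$\varepsilon:=\frac{3\sqrt\tau}{2p},$$
which tends to $0$ as $n\to\infty$. Both $h$ and $f$ vanish outside these cells.

**The perturbed solution stays in $(-R,R)$.** By (4), for large $n$,
$$\|G(S)-G(U)\|\le2M\Lambda\varepsilon<1/\Lambda.$$
Since $G$ is increasing, $G'\ge1/\Lambda$ on $[-R,R]$, and $\|U\|\le R-1$, this forces $\|S\|<R$.

**The endpoints separate.** Take $n$ so large that $2\sqrt\tau<r/2$. On active cells, both $B_t$ and $U_t$ then lie in $(\xi-r,\xi+r)$. On this interval, except possibly at $\xi$, the function $b-J\mathbf 1_{(\xi,\infty)}$ agrees with an $L$-Lipschitz function, for some constant $L$. By Girsanov's theorem, $U$, like $B$, spends zero time at $\xi$. Therefore
$$\big|f_t-J\,\mathbf 1\{B_t<\xi<B_t+h_t\}\big|\le Lh_t\quad\text{for almost every }t.$$
Since $U_1=B_1$ and $\int_0^1h_t\,dt\le\varepsilon\delta$, formula (4) gives, for large $n$,
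$$\Lambda|S_1-B_1|\ge|G(S_1)-G(B_1)|\ge\frac{|J|A}{\Lambda}-\Lambda L\varepsilon\delta\ge\frac{|J|a\delta}{4\Lambda}.$$

**Conclusion.** As in Step 4, on $\Omega_1$ at least one of $V$ and $V+h$ lies in
$$\Gamma=\Big\{w:\ \|\Phi(w)\|<R,\ \ |\Phi_1(w)-g(w_{t_1},\dots,w_{t_n})|\ge\frac{|J|a\delta}{8\Lambda^2}\Big\}.$$
Lemma 2 gives $\mathbb P(W\in\Gamma)\ge p^2e^{-K}/64$. By (5), this proves (2). ∎
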